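\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title[Discrete Morse Theory and Veronese Syzygies]{Discrete Morse Theory and the Failure of\\ Asymptotic Normality for Veronese Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ein, Erman and Lazarsfeld conjectured that each row of the Betti table of an increasingly positive embedding converges, after rescaling, to a Gaussian centered at the middle of the table. We construct a Morse matching on large blocks of the Koszul complex and use it to bound the last row for Veronese embeddings. As a consequence, the conjecture is false for $\PP^n$ for every $n\geq 4$, over every field. The same bound proves it for the middle row of $\PP^3$.
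\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Asymptotic syzygies and their distribution}

The free resolution of a projective variety is usually out of reach, but patterns appear as the embedding becomes more positive. Let $X$ be a smooth projective variety of dimension $n$. Fix an ample divisor $D$ and an arbitrary divisor $P$, and set $L_d=dD+P$ and $r_d=h^0(L_d)-1$. The {\bf Betti table} of $(X,L_d)$ has in column $p$ and row $q$ the number $k_{p,q}$ of minimal $p$-th syzygies of degree $p+q$ of the section ring. Three questions organize the study of its rows $1\leq q\leq n$ for large $d$.
\begin{enumerate}
\item {\bf Nonvanishing:} Which entries are nonzero? Ein and Lazarsfeld \cite{EL} showed that in each of these rows almost all of them are.
\item {\bf Vanishing:} Where does a row begin? Park \cite{Park} showed that for $q\geq 2$ the initial string of zeros has length of order $d^{q-1}$.
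\item {\bf Magnitude:} How large are the nonzero entries? Much less is known here. The expected answer has been that every row resembles a row of Pascal's triangle.
\end{enumerate}
This expectation was made precise in \cite[Conjecture B]{EEL}.

\begin{conj}[Ein, Erman and Lazarsfeld]
For each $1\leq q\leq n$ there is a normalizing function $F_q(d)$ such that
\[
F_q(d)\cdot k_{p_d,q}(X;L_d)\longrightarrow e^{-s^2/2}
\]
for every real $s$ and every sequence of integers $p_d$ with $(2p_d-r_d)/\sqrt{r_d}\to s$.
\end{conj}

We disprove the conjecture in its basic case, the Veronese embeddings of projective space. Our argument can be phrased as {\bf discrete Morse theory} in the form that Curry, Ghrist and Nanda \cite{CGN} use for cellular sheaves. One cancels a whole vector space against another whenever the map between them is invertible, and the spaces that remain carry all of the cohomology.

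\subsection{Related and supporting work}

\subsubsection*{Betti tables}
The conjecture is proved for curves in \cite{EEL}, where it is also supported by a model of random Betti tables. Erman and Yang \cite{EY} found Gaussian rows for Stanley--Reisner rings of random flag complexes. Bruce, Erman, Goldstein and Yang \cite{BEGY} examined the question by large computations on $\PP^2$. The closest earlier result is due to Bruce \cite{Bruce}: for Hirzebruch surfaces embedded by $\cO(d,2)$, the first row is asymptotically normal and the second is not. In that family the positivity grows in only one direction, so the conjecture does not apply. For ample $D$ we know of no earlier counterexample, and of no row proved to be Gaussian in dimension above one. The last row has been studied in \cite{EL,EEL2,Lemmens}, with attention to where it is nonzero and to its extreme entries. We are concerned with its bulk.

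\subsubsection*{Discrete Morse theory}
Forman's theory \cite{Forman} was extended to complexes of modules by Sk\"oldberg \cite{Skoldberg}, and J\"ollenbeck and Welker \cite{JW} applied an algebraic version to free resolutions. Our construction resembles \cite{CGN} in spreading a complex over a small combinatorial base and matching the spaces that lie over it. Our base is two-dimensional in the main application, and the spaces over it are built from slices of a simplex with about $d^{n-2}$ lattice points each.

Three classical ideas also enter. The matched blocks are invertible by a variant of the argument for Green's vanishing theorem \cite[Theorem 3.a.1]{Green}. The slices come from the cycle lemma \cite{DM}, which cuts a simplex into polytopes of the kind studied by Stanley and Pitman \cite{SP}. Finally, we apply the Kruskal--Katona theorem to leading monomials in an exterior algebra, as in \cite{AHH}.

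\subsection{Problem statement and results}

From now on $X=\PP^n$ over an arbitrary field $\Bbbk$, embedded by $\cO(d)$. The dimension $n$ is fixed and $d$ tends to infinity. We use the following quantities:
\begin{enumerate}
\item $r=\binom{d+n}{n}-1$ is the dimension of the ambient space, so $r\sim d^n/n!$;
\item $k_{p,q}$ is the Betti number in column $p$ and row $q$; and
\item $\rho_p=k_{p,n}\big/\binom{r+1}{p+n+1}$, for $0\leq p\leq r-n$, compares the last row with Pascal's triangle.
\end{enumerate}
The conjecture says that $\rho_p$ is asymptotically constant on windows of width $O(\sqrt r)$ around $r/2$. Our main result is that it is not.

\begin{thmA}
For each $n\geq 4$ there is a constant $c>0$ with the following properties.
\begin{enumerate}
\item If $s>0$ and $(2p_d^{\pm}-r)/\sqrt r\to\pm s$, then for all large $d$,
\[
k_{p_d^+,n}\ \geq\ \exp\big(c\,s\,d^{\,n/2-2}\big)\cdot k_{p_d^-,n}\ >\ 0 .
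\]
\item For all large $d$ and all $p\leq r/2+c\,d^{\,n-2}$,
\[
k_{p,n}\ \leq\ \exp\big(-c\,d^{\,n-4}\big)\cdot\max_{p'}k_{p',n}.
\]
\end{enumerate}
In particular, the conjecture fails for $X=\PP^n$ and $q=n$.
\end{thmA}

Indeed, the conjecture would force the ratio $k_{p_d^+,n}/k_{p_d^-,n}$ to tend to $1$. For $n\geq5$ this ratio tends to infinity, and the row peaks far outside the predicted window. The cause is that the last row is exponentially smaller than the binomial coefficients.

\begin{thmB}
Let $n\geq2$, let $1\leq t\leq n-1$ and let $\eps>0$. There are constants $c,C>0$ such that, for all large $d$ and all $p$ with $\eps r\leq p\leq(1-2^{-t}-\eps)r$,
\[
\exp\big(-C\,d^{\,n-1}\big)\ \leq\ \rho_p\ \leq\ \exp\big(-c\,d^{\,n-t}\big).
\]
\end{thmB}

The case $t=1$ determines the order of $\log\rho_p$ on the left half of the row, and the case $t=2$ reaches past the middle. In dimension three the bound gives a positive result.

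\begin{thmC}
Let $n=3$. If $(2p_d-r)/\sqrt r\to s$, then
\[
k_{p_d,2}\ \sim\ \frac{d^3}{3}\cdot 2^{\,r-3}\sqrt{\frac{2}{\pi r}}\cdot e^{-s^2/2}.
\]
Thus the conjecture holds for $X=\PP^3$ and $q=2$.
\end{thmC}

Section \ref{sec:background} identifies the last row with the kernel of one Koszul differential and recalls the Morse theory we need. In \S\ref{sec:blocks} we produce a supply of injective blocks. Section \ref{sec:matching} assembles them into an acyclic matching, counts what is left unmatched, and proves Theorem B. Theorems A and C are derived in \S\ref{sec:apps}.

\section{Background}\label{sec:background}

Let $R=\Bbbk[x_0,\ldots,x_n]$ and assume $d\geq n+1$. For $a\in\N^{n+1}$, with $0\in\N$, we write $|a|$ for the sum of the coordinates and $x^a$ for the corresponding monomial. Constants in asymptotic notation may depend on $n$.

\subsection{Koszul Cohomology and Duality}

Consider the lattice points of a dilated simplex and those in its interior:
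\[
A=\{a\in\N^{n+1}\mid |a|=d\},\qquad G=\{m\in A\mid m_l\geq1\text{ for all }l\}.
\]
Let $V=R_d$, and let $W\subset V$ be spanned by the $x^m$ with $m\in G$. Their dimensions are
\[
N=|A|=r+1,\qquad w=|G|=\binom{d-1}{n}=N-O(d^{\,n-1}).
\]
Fix a total order on $A$. For $S\subset A$, let $e_S\in\bigwedge^{|S|}V$ be the wedge of the $x^a$ with $a\in S$, taken in order. Let $\iota_a$ be contraction with the dual basis vector of $x^a$. The {\em Koszul differential} on $\bigwedge V\otimes R$ is
\[
\delta=\sum_{a\in A}\iota_a\otimes x^a,\qquad
\delta(e_S\otimes f)=\sum_{a\in S}\pm\, e_{S\setminus a}\otimes x^af .
\]
The number $k_{p,q}$ is the dimension of the cohomology of $\delta$ at $\bigwedge^pV\otimes R_{qd}$. Equivalently, it is $\dim\Tor_p^{\Sym V}(T,\Bbbk)_{p+q}$ for the Veronese ring $T=\bigoplus_{l\geq0}R_{ld}$. We have $k_{p,0}=0$ for $p>0$.

\begin{defn}
For $0\leq j\leq N$, let
\[
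K_j=\ker\Big(\delta:\textstyle\bigwedge^jV\otimes W\to\bigwedge^{j-1}V\otimes R_{2d}\Big),
\qquad \kappa_j=\dim K_j .
\]
\end{defn}

The next statement is a case of Green's duality \cite{Green}.

\begin{prop}\label{prop:dual}
We have $k_{p,q}=0$ for $q>n$. For $0\leq p\leq r-n$ and $j=r-n-p$,
\[
k_{p,n}=\kappa_j\qquad\text{and}\qquad\rho_p=\kappa_j\Big/\binom Nj .
\]
\end{prop}
\begin{proof}
The normal semigroup ring $T$ is Cohen--Macaulay of dimension $n+1$. Its canonical module $\Omega$ is the ideal spanned by the monomials divisible by $x_0\cdots x_n$ \cite[Theorem 6.3.5]{BH}. So $\Omega$ begins in degree one, with $\Omega_1=W$. The minimal resolution of $T$ over $\Sym V$ has length $r-n$, and its dual, twisted by $-N$, is the minimal resolution of $\Omega$. Therefore
\[
k_{p,q}=\dim\Tor_j^{\Sym V}(\Omega,\Bbbk)_{j+n+1-q}.
\]
This is zero for $q>n$. For $q=n$ it is the cohomology of $\delta$ at $\bigwedge^jV\otimes\Omega_1$, which is $K_j$ because $\Omega_0=0$. Finally, $N-j=p+n+1$.
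\end{proof}

\begin{lem}\label{lem:lower}
For every $j$ we have $\kappa_j\geq\binom{w}{j+1}$.
\end{lem}
\begin{proof}
For $S\subset G$ with $|S|=j+1$, the element $\delta(e_S\otimes1)$ lies in $\bigwedge^jV\otimes W$ and is killed by $\delta$. These elements are nonzero and involve disjoint sets of basis vectors.
\end{proof}

\subsection{Morse Theory for Block Matrices}

We need the theory only for complexes with two terms. Let $\delta:C^0\to C^1$ be a map of finite-dimensional vector spaces. A {\em parametrization} consists of decompositions $C^0=\bigoplus_xF(x)$ and $C^1=\bigoplus_yF(y)$. We write $F_{xy}:F(x)\to F(y)$ for the blocks of $\delta$.

\begin{defn}
A {\em compatible matching} is a collection of disjoint pairs $(x,y)$ for which $F_{xy}$ is invertible. Draw an arrow from a pair $(x,y)$ to a different pair $(x',y')$ when $F_{xy'}\neq0$. The matching is {\em acyclic} if these arrows form no directed cycle. Unmatched summands are called {\em critical}.
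\end{defn}

\begin{thm}[\cite{Skoldberg}; see \cite{CGN}]\label{thm:morse}
Given a compatible acyclic matching, there is a linear map from the sum of the critical summands of $C^0$ to the sum of the critical summands of $C^1$ whose kernel and cokernel are isomorphic to those of $\delta$.
\end{thm}

Our matchings arise from gradings.

\begin{prop}\label{prop:graded}
Suppose that $C^0$ and $C^1$ are graded by a totally ordered set, and that $\delta$ is the sum of a degree-preserving map $\delta_0$ and a map that strictly lowers degree. Let $C^0=C'\oplus C''$ be a graded decomposition with $\delta_0$ injective on $C'$. Then $\dim\ker\delta\leq\dim C''$.
\end{prop}
\begin{proof}
In each degree $\gamma$, split $C^0_\gamma$ as $C'_\gamma\oplus C''_\gamma$, and split $C^1_\gamma$ as $\delta_0(C'_\gamma)$ plus a complement. Match $C'_\gamma$ with $\delta_0(C'_\gamma)$. The block between them is invertible, and every arrow lowers $\gamma$. The critical part of $C^0$ is $C''$, so Theorem \ref{thm:morse} applies. (Concretely, $\delta$ is injective on $C'$, as one sees by looking at the component of highest degree.)
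\end{proof}

\subsection{Counting Subsets}

We quote two standard results. The first is Hoeffding's inequality for sampling without replacement \cite[\S6]{Hoeffding}.

\begin{thm}\label{thm:hoeffding}
Let $Q\subset A$ and $\theta\geq0$. The proportion of $j$-element subsets $S\subset A$ with $|S\cap Q|\leq(j/N-\theta)|Q|$ is at most $\exp(-2\theta^2|Q|)$.
\end{thm}

The second is Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lovasz}.

\begin{thm}\label{thm:kk}
Let $j\geq1$. If a family of $j$-element sets has $\binom yj$ members, where $y\geq j$ is real, then at least $\binom y{j-1}$ sets of size $j-1$ are contained in members of the family.
\end{thm}

We also use the identity
\begin{equation}\label{eqn:binom}
\binom{N-\tau}{j}\Big/\binom Nj=\prod_{l=0}^{\tau-1}\frac{N-j-l}{N-l}\ \geq\ \Big(\frac{N-j-\tau}{N}\Big)^{\tau},
\end{equation}
valid for integers $0\leq\tau\leq N-j$.

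\section{Injective Blocks in the Koszul Complex}\label{sec:blocks}

Green's argument shows that $K_j=0$ once $j\geq\dim W$, because a form in $W$ cannot vanish at that many general points. This only covers $j$ close to $N$. To reach $j$ near $N/2$, we will cut $W$ into pieces and give each piece several sets of variables, each at least as large as the piece itself.

\subsection{The Interpolation Step}

Let $W',V_1,\ldots,V_b$ be finite-dimensional subspaces of $R$, let $j_1,\ldots,j_b\in\N$, and set
\[
U=\textstyle\bigwedge^{j_1}V_1\otimes\cdots\otimes\bigwedge^{j_b}V_b\otimes W' .
\]
Let $\partial_\nu$ be the map on $U$ that applies the Koszul differential
\[
v_1\wedge\cdots\wedge v_{j_\nu}\otimes f\ \longmapsto\ \sum_\mu(-1)^{\mu-1}\,v_1\wedge\cdots\widehat{v_\mu}\cdots\wedge v_{j_\nu}\otimes v_\mu f
\]
to the $\nu$-th factor and the last factor, and leaves the others alone.

\begin{lem}\label{lem:interp}
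If $j_1+\cdots+j_b\geq\dim W'$, then $\bigcap_\nu\ker\partial_\nu=0$.
\end{lem}
\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. A {\em configuration} $Z$ consists of points $\xi_{\nu,1},\ldots,\xi_{\nu,j_\nu}\in\Bbbk^{n+1}$ for each $\nu$. It defines a functional on each $\bigwedge^{j_\nu}V_\nu$ by
\[
v_1\wedge\cdots\wedge v_{j_\nu}\longmapsto\det\big(v_\mu(\xi_{\nu,\mu'})\big)_{\mu,\mu'}.
\]
Applying these functionals to $f\in U$ gives a polynomial $f_Z\in W'$, which depends polynomially on $Z$.

Suppose that $\partial_\nu f=0$ for all $\nu$, and let $\xi$ be a point of the $\nu$-th group. Evaluate the last factor of $\partial_\nu f$ at $\xi$, and its exterior factors at the remaining points of $Z$. By Laplace expansion the result is $\pm f_Z(\xi)$. Hence $f_Z$ vanishes at every point of $Z$.

There is a configuration on which no nonzero member of $W'$ vanishes identically. To build one, choose the points in turn, each time cutting down the space of members that vanish so far, until that space is zero. This property is Zariski open, so $f_Z=0$ on a dense set of configurations and therefore for all $Z$. Point evaluations span each $V_\nu^*$, so their wedges span the dual of $\bigwedge^{j_\nu}V_\nu$. It follows that $f=0$.
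\end{proof}

\subsection{Cones and Slices}

Parallel slices of a simplex become small near some of its faces. We avoid small slices by first cutting the simplex into $n+1$ parts, each sliced in its own directions. For $0\leq i\leq n$ and $a\in\Z^{n+1}$, define
\[
\lambda_i(a)=(n+1)(a_0+\cdots+a_i)-(i+1)|a|,\qquad \lambda(a)=\max_i\lambda_i(a).
\]
Let $J(a)\subset\{0,\ldots,n\}$ be the set of indices at which the maximum is attained, and let $\type(a)=\max J(a)$. Since the $\lambda_i$ are linear,
\begin{equation}\label{eqn:subadd}
\lambda(a+m)\leq\lambda(a)+\lambda(m).
\end{equation}
Equality holds exactly when $J(a)\cap J(m)\neq\varnothing$, and in that case $J(a+m)=J(a)\cap J(m)$.

Subscripts on coordinates and on the $\lambda_i$ are read modulo $n+1$. Because $\lambda_n=0$, we have $\lambda_l(a)-\lambda_{l-1}(a)=(n+1)a_l-|a|$ for every $l$. Put $h=d/(n+1)$. Then for $a\in A$,
\begin{equation}\label{eqn:cone}
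i\in J(a)\quad\Longleftrightarrow\quad a_{i+1}+\cdots+a_{i+l}\leq lh\ \text{ for }l=1,\ldots,n .
\end{equation}
Conversely, any $(a_{i+1},\ldots,a_{i+n})\in\N^n$ satisfying these inequalities has sum at most $d$, so it determines a unique point of $A$.

For the rest of this section and the next, fix an integer $t$ with $1\leq t\leq n-1$. Write $\pi_i(a)=(a_{i+1},\ldots,a_{i+t})$.

\begin{defn}
For $0\leq i\leq n$ and $\beta\in\Z^t$, define
\begin{align*}
A_{i,\beta}&=\{a\in A\mid i\in J(a),\ \pi_i(a)=\beta\},\\
G_{i,\beta}&=\{m\in G\mid \type(m)=i,\ \pi_i(m)=\beta\},\\
Q_{i,\beta}&=\bigsqcup_{\eta\in\{0,1\}^t}A_{i,\beta-\eta}.
\end{align*}
The nonempty sets $G_{i,\beta}$ partition $G$. For $m\in G_{i,\beta}$ we write $G(m)=G_{i,\beta}$ and $Q(m)=Q_{i,\beta}$.
\end{defn}

\begin{lem}\label{lem:size}
For every $m\in G$,
\[
|Q(m)|\geq2^t\,|G(m)|\qquad\text{and}\qquad|Q(m)|\geq\frac{2^t\,h^{\,n-t}}{(n-t)!}.
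\]
\end{lem}
\begin{proof}
Let $m\in G_{i,\beta}$, and describe points of $A$ by the coordinates $a_{i+1},\ldots,a_{i+n}$. Since $m$ is an interior point, every entry of $\beta$ is at least $1$. Subtracting $\eta\in\{0,1\}^t$ from the first $t$ coordinates therefore keeps them nonnegative, and it preserves the inequalities (\ref{eqn:cone}). This gives an injection $A_{i,\beta}\to A_{i,\beta-\eta}$. Hence $|Q(m)|\geq2^t|A_{i,\beta}|$, and the first claim follows from $G_{i,\beta}\subset A_{i,\beta}$.

The vector $\beta$ satisfies the first $t$ inequalities in (\ref{eqn:cone}), and in particular $|\beta|\leq th$. If we extend $\beta$ by any $n-t$ natural numbers with sum at most $h$, the remaining inequalities hold as well. So $|A_{i,\beta}|\geq\binom{\lfloor h\rfloor+n-t}{n-t}\geq h^{n-t}/(n-t)!$.
\end{proof}

\section{The Matching}\label{sec:matching}

Fix $j\geq1$, and consider
\[
\delta:\ C^0=\textstyle\bigwedge^jV\otimes W\ \longrightarrow\ C^1=\bigwedge^{j-1}V\otimes R_{2d},
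\]
whose kernel is $K_j$. The goal of this section is the following estimate.

\begin{thm}\label{thm:bound}
If $\theta=j/N-2^{-t}\geq0$, then
\[
\kappa_j\ \leq\ N\binom Nj\exp\Big(-\frac{2^{t+1}\,\theta^2\,h^{\,n-t}}{(n-t)!}\Big).
\]
\end{thm}

\subsection{Description and Verification}

We grade both spaces by $\Z^3$, ordered lexicographically. For $S\subset A$, put
\[
\lambda(S)=\sum_{a\in S}\lambda(a),\qquad \omega_i(S)=\sum_{a\in S}\ \sum_{l=i+1}^{i+t}a_l(a_l+1).
\]
The basis vectors $e_S\otimes x^m$ of $C^0$ and $e_{S'}\otimes x^u$ of $C^1$ receive the degrees
\begin{align*}
\deg(e_S\otimes x^m)&=\Big(\lambda(S)+\lambda(m),\ \ i,\ \ \omega_i(S)+\sum_{l=i+1}^{i+t}m_l^2\Big),&& i=\type(m),\\
\deg(e_{S'}\otimes x^u)&=\Big(\lambda(S')+\lambda(u),\ \ i,\ \ \omega_i(S')+\sum_{l=i+1}^{i+t}\frac{u_l(u_l+1)}{2}\Big),&& i=\type(u).
\end{align*}

\begin{lem}\label{lem:initial}
The map $\delta$ does not raise degree, and its degree-preserving part is
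\[
\delta_0(e_S\otimes x^m)=\sum_{a\in S\cap Q(m)}\iota_a(e_S)\otimes x^{a+m}.
\]
Moreover, if $m\in G_{i,\beta}$ and $a\in A_{i,\beta-\eta}$ with $\eta\in\{0,1\}^t$, then $u=a+m$ satisfies $\type(u)=i$ and $\pi_i(u)=2\beta-\eta$.
\end{lem}
\begin{proof}
Let $i=\type(m)$, take $a\in S$, and put $u=a+m$. We compare the degree of $e_{S\setminus a}\otimes x^u$ with that of $e_S\otimes x^m$.

If $J(a)\cap J(m)=\varnothing$, then the first coordinate drops, by (\ref{eqn:subadd}). Otherwise the first coordinate is unchanged and $\type(u)=\max(J(a)\cap J(m))\leq i$. So the second coordinate drops unless $i\in J(a)$.

If $i\in J(a)$, then $\type(u)=i$ and the first two coordinates are unchanged. The third drops by
\[
\sum_{l=i+1}^{i+t}\Big(a_l(a_l+1)+m_l^2-\frac{u_l(u_l+1)}{2}\Big)
=\sum_{l=i+1}^{i+t}\frac{(m_l-a_l)(m_l-a_l-1)}{2}.
\]
Each summand is nonnegative, and it is zero exactly when $m_l-a_l\in\{0,1\}$. Thus the degree is preserved exactly when $a\in Q(m)$. We have seen that $\type(u)=i$ in this case, and the formula for $\pi_i(u)$ is immediate.
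\end{proof}

Call a basis vector $e_S\otimes x^m$ of $C^0$ {\em crowded} if $|S\cap Q(m)|\geq|G(m)|$, and {\em sparse} otherwise. Let $C'$ and $C''$ be the spans of the crowded and the sparse vectors. Both are graded subspaces.

\begin{prop}\label{prop:inj}
The map $\delta_0$ is injective on $C'$.
\end{prop}
\begin{proof}
Assign to a basis vector $e_S\otimes x^m$ the following label:
\begin{enumerate}
\item the pair $(i,\beta)$ with $m\in G_{i,\beta}$;
\item the set $S\setminus Q_{i,\beta}$; and
\item the numbers $j_\eta=|S\cap A_{i,\beta-\eta}|$, for $\eta\in\{0,1\}^t$.
\end{enumerate}
Whether the vector is crowded depends only on its label. The vectors with a given label span a space
\[
U\ \cong\ \Big(\bigotimes_{\eta}\textstyle\bigwedge^{j_\eta}V_\eta\Big)\otimes W',
\]
where $V_\eta$ and $W'$ are spanned by the monomials with exponents in $A_{i,\beta-\eta}$ and $G_{i,\beta}$ respectively. By Lemma \ref{lem:initial}, the restriction of $\delta_0$ to $U$ is $\sum_\eta\pm\partial_\eta$, with $\partial_\eta$ as in Lemma \ref{lem:interp}.

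Suppose that a basis vector $e_{S'}\otimes x^u$ occurs in the image of $\partial_\eta$. We claim that it determines both $\eta$ and the label. First, $i=\type(u)$. Next, the equation $\pi_i(u)=2\beta-\eta$ determines $\beta$ and $\eta$, by parity. Finally, $S\setminus Q_{i,\beta}=S'\setminus Q_{i,\beta}$, and the numbers $j_{\eta'}$ equal $|S'\cap A_{i,\beta-\eta'}|$, except that $j_\eta$ is larger by one.

So different choices of a label and of $\eta$ have images supported on disjoint sets of basis vectors. Hence $\ker\delta_0$ is the direct sum, over all labels, of the spaces $\bigcap_\eta\ker\partial_\eta$. For a crowded label we have $\sum_\eta j_\eta\geq\dim W'$, and this intersection is zero by Lemma \ref{lem:interp}.
\end{proof}

\subsection{Counting the Critical Vectors}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Lemma \ref{lem:initial} and Propositions \ref{prop:inj} and \ref{prop:graded}, the number $\kappa_j$ is at most the number of sparse basis vectors. Fix $m\in G$. If $e_S\otimes x^m$ is sparse, then Lemma \ref{lem:size} gives
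\[
|S\cap Q(m)|<|G(m)|\leq2^{-t}|Q(m)|=(j/N-\theta)\,|Q(m)| .
\]
By Theorem \ref{thm:hoeffding}, at most $\binom Nj\exp(-2\theta^2|Q(m)|)$ sets $S$ have this property. Now insert the second bound of Lemma \ref{lem:size} and sum over the at most $N$ choices of $m$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $j=r-n-p$, so that $\rho_p=\kappa_j/\binom Nj$. For large $d$ we have
\[
2^{-t}+\eps/2\ \leq\ j/N\ \leq\ 1-\eps .
\]
The upper bound follows from Theorem \ref{thm:bound}, since $n-t\geq1$ and $N$ is polynomial in $d$. For the lower bound, note that $w-j\geq\eps N/2$ for large $d$. Lemma \ref{lem:lower}, together with (\ref{eqn:binom}) for $\tau=N-w$, gives
\[
\rho_p\ \geq\ \frac{w-j}{j+1}\cdot\binom wj\Big/\binom Nj\ \geq\ \Big(\frac\eps2\Big)^{N-w+1}.
\]
Since $N-w=O(d^{\,n-1})$, this completes the proof.
\end{proof}

\begin{rem}
The size of the blocks is what makes the estimate useful. The construction also makes sense for $t=n$, where each slice is a single lattice point. But then $|Q(m)|=2^n$ is bounded, and a fixed proportion of the basis remains critical when $j\approx N/2$. For $t<n$, a basis vector is critical only if $S$ is unusually thin on a set of order $d^{\,n-t}$ points.
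\end{rem}

\section{Applications to the Distribution of Betti Numbers}\label{sec:apps}

An upper bound on $\rho_p$ does not by itself contradict the conjecture, since the normalizing function $F_n(d)$ is arbitrary. We first show that for the last row, being small forces being steep. We then turn to threefolds.

\subsection{The Last Row}

\begin{lem}\label{lem:steep}
Let $j\geq1$ and let $\tau$ be an integer with $0\leq\tau\leq N-j$. If $\tau=0$, or if $\kappa_j\leq\binom{N-\tau}{j}$, then
\[
\kappa_{j-1}\Big/\binom N{j-1}\ \geq\ \Big(1+\frac\tau N\Big)\,\kappa_j\Big/\binom Nj .
\]
\end{lem}
\begin{proof}
Number the elements of $A$ from $1$ to $N$. Order the basis vectors $e_S\otimes x^m$ first by $m$, and then by the binary number $\sum_{a\in S}2^{\,\mathrm{number}(a)}$. For $m\in G$, let $\Delta_{m,j}$ be the family of $j$-element sets $S$ for which $e_S\otimes x^m$ is the largest basis vector occurring in some nonzero element of $K_j$. Gaussian elimination shows that
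\[
\kappa_j=\sum_{m\in G}|\Delta_{m,j}| .
\]
Each contraction $\iota_a$ anticommutes with $\delta$, so it maps $K_j$ into $K_{j-1}$. It kills the basis vectors with $a\notin S$. Up to sign, it maps the others injectively to basis vectors and preserves their order. Therefore $S\in\Delta_{m,j}$ and $a\in S$ imply $S\setminus a\in\Delta_{m,j-1}$.

If $\Delta_{m,j}$ is nonempty, write $|\Delta_{m,j}|=\binom yj$ with $y\geq j$ real. Either hypothesis gives $y\leq N-\tau$. By Theorem \ref{thm:kk},
\[
|\Delta_{m,j-1}|\ \geq\ \binom y{j-1}=\frac{j}{y-j+1}\,|\Delta_{m,j}|\ \geq\ \frac{j}{N-\tau-j+1}\,|\Delta_{m,j}| .
\]
Sum over $m$, and use $\binom Nj/\binom N{j-1}=(N-j+1)/j$. The resulting factor is
\[
\frac{N-j+1}{N-\tau-j+1}\ \geq\ 1+\frac\tau N. \qedhere
\]
\end{proof}

For $n\geq3$, define
\[
H=\frac{h^{\,n-2}}{(n-2)!},\qquad\tau=\lfloor H/40\rfloor .
\]
Then $\tau$ has order $d^{\,n-2}$, so $\tau\to\infty$ and $\tau/N\to0$.

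\begin{prop}\label{prop:tilt}
Let $n\geq3$. The sequence $\rho_0,\ldots,\rho_{r-n}$ is nondecreasing. For all large $d$ and all $p$ with $2r/5\leq p\leq3r/5$,
\[
\rho_{p+1}\ \geq\ \Big(1+\frac\tau N\Big)\rho_p\ >\ 0 .
\]
\end{prop}
\begin{proof}
Raising $p$ by one lowers $j=r-n-p$ by one. So monotonicity is Lemma \ref{lem:steep} with zero in place of $\tau$.

In the stated range, and for large $d$, we have $N/3\leq j\leq2N/3$ and $\tau\leq N/12$. Apply Theorem \ref{thm:bound} with $t=2$, for which $\theta\geq1/12$. Since $(\log4)/40<1/18$, for large $d$ we obtain
\[
\kappa_j\ \leq\ N e^{-H/18}\binom Nj\ \leq\ 4^{-\tau}\binom Nj\ \leq\ \binom{N-\tau}{j}.
\]
The last step is (\ref{eqn:binom}). Lemma \ref{lem:steep} now gives the inequality. Positivity follows from Lemma \ref{lem:lower}, because $j<w$.
\end{proof}

We will use the de Moivre--Laplace estimate: if $M\to\infty$ and $(2l-M)/\sqrt M\to s$, then
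\begin{equation}\label{eqn:clt}
\binom Ml\ \sim\ 2^M\sqrt{\frac2{\pi M}}\ e^{-s^2/2}.
\end{equation}

\begin{proof}[Proof of Theorem A]
For (1), the estimate (\ref{eqn:clt}) shows that $\binom N{p_d^++n+1}\sim\binom N{p_d^-+n+1}$. We also have $p_d^+-p_d^-\sim s\sqrt r$. By Proposition \ref{prop:tilt}, $k_{p_d^-,n}>0$ and
\[
\log\frac{k_{p_d^+,n}}{k_{p_d^-,n}}\ \geq\ (p_d^+-p_d^-)\log\Big(1+\frac\tau N\Big)-o(1)
\ =\ (1-o(1))\,\frac{s\,\tau}{\sqrt r}-o(1).
\]
The quantity $\tau/\sqrt r$ is asymptotic to a positive constant times $d^{\,n/2-2}$. For $n\geq4$ it is bounded away from zero, so the error terms can be absorbed into $c$.

For (2), write $l=p+n+1$, so that
\[
k_{p+1,n}=\frac{N-l}{l+1}\binom Nl\rho_{p+1}.
\]
For $p<2r/5$ and large $d$, this gives $k_{p+1,n}\geq k_{p,n}$, since $\rho_p$ is nondecreasing. For $p\geq2r/5$ with $l\leq N/2+\tau/8$, Proposition \ref{prop:tilt} gives, for large $d$,
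\begin{equation}\label{eqn:step}
\frac{k_{p+1,n}}{k_{p,n}}\ \geq\ \Big(1+\frac\tau N\Big)\Big(1-\frac{\tau/2+2}{N}\Big)\ \geq\ 1+\frac{\tau}{3N}.
\end{equation}
Now let $p\leq r/2+\tau/16$. By the monotonicity just noted, we may assume $p\geq2r/5$. Since $1/16+1/20<1/8$, we can apply (\ref{eqn:step}) $\lfloor\tau/20\rfloor$ times in succession. For large $d$ this yields
\[
\max_{p'}k_{p',n}\ \geq\ \exp\Big(\frac{\tau^2}{70N}\Big)\,k_{p,n}.
\]
As $\tau$ has order $d^{\,n-2}$ and $\tau^2/N$ has order $d^{\,n-4}$, the claim follows.
\end{proof}

\subsection{The Middle Row of a Threefold}

The Hilbert function determines the alternating sums of Betti numbers along the antidiagonals of the table. For $\PP^3$ each such sum has three terms, and Theorem \ref{thm:bound} controls two of them.

\begin{proof}[Proof of Theorem C]
Write $p=p_d$, and put $M=N-4=r-3$ and $B=2^M\sqrt{2/(\pi r)}$. The Hilbert series of $T$ is
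\[
\sum_{l\geq0}\binom{ld+3}{3}y^l=\frac{1+g_1y+g_2y^2+g_3y^3}{(1-y)^4}.
\]
The coefficients $g_1,g_2,g_3$ are polynomials in $d$ of degree at most three. Comparing their cubic terms with $\sum_ll^3y^l=(y+4y^2+y^3)/(1-y)^4$ gives
\[
(g_1,g_2,g_3)=\frac{d^3}{6}\,(1,4,1)+O(d^2).
\]
The Hilbert series multiplied by $(1-y)^N$ equals $\sum_{p',q}(-1)^{p'}k_{p',q}\,y^{p'+q}$. Taking the coefficient of $y^{p+2}$ and using (\ref{eqn:clt}), we find
\begin{align*}
k_{p,2}-k_{p+1,1}-k_{p-1,3}
&=\binom M{p+2}-g_1\binom M{p+1}+g_2\binom Mp-g_3\binom M{p-1}\\
&=\Big(\frac{d^3}{3}+o(d^3)\Big)B\,e^{-s^2/2}.
\end{align*}
It remains to show that $k_{p+1,1}$ and $k_{p-1,3}$ are $o(d^3B)$.

Every binomial coefficient $\binom Nj$ is $O(B)$. Theorem \ref{thm:bound} with $n=3$ and $t=2$ therefore gives $\kappa_j=o(B)$ whenever $j/N\to1/2$. In particular, $k_{p-1,3}=\kappa_{r-2-p}=o(B)$.

Finally, $k_{p+1,1}$ is at most the dimension of the kernel of $\delta$ on $\bigwedge^{p+1}V\otimes V$. This kernel meets the subspace $\bigwedge^{p+1}V\otimes W$ in $K_{p+1}$. That subspace has codimension $(N-w)\binom N{p+1}$, so
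\[
k_{p+1,1}\ \leq\ \kappa_{p+1}+(N-w)\binom N{p+1}=O(d^2B). \qedhere
\]
\end{proof}

\begin{rem}
Several questions are not settled here.
\begin{enumerate}
\item We do not decide the conjecture for $\PP^2$, for rows $1$ and $3$ of $\PP^3$, or for the rows $q<n$ when $n\geq4$. For the last row of $\PP^3$, Proposition \ref{prop:tilt} holds with $\tau$ of order $d$, whereas a contradiction needs $\tau$ of order at least $\sqrt r$, that is, $d^{3/2}$.
\item At the middle of the table, Theorem B places $-\log\rho_p$ between constant multiples of $d^{\,n-2}$ and $d^{\,n-1}$ for $n\geq3$. We expect the larger order to be correct. If so, Lemma \ref{lem:steep} would show that the conjecture also fails for the last row of $\PP^3$.
\item Theorem A leaves open whether the last row is asymptotically Gaussian about its own maximum, which lies at least $c\,d^{\,n-2}$ columns to the right of $r/2$.
\end{enumerate}
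\end{rem}

\end{document}
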